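\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{0.8in}
{\large\bf ON THE COST OF A FINITE GAUGE TWIST IN THE SPIN GLASS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8in
\begin{center}{\bf Abstract}\end{center}
De Dominicis and Br\'ezin found that, in the dynamical-like scheme of
replica-symmetry breaking, twisting the gauge between two faces of a spin
glass costs a positive free energy proportional to $L^{d-2}$, to lowest order
in the twist. We solve their mean-field problem for a twist of arbitrary
size, leaving both the overlap and the response free in the interior. The
cost is positive for every $L$, but the $L^{d-2}$ law does not survive at
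large $L$. The twist is then carried by narrow fronts and costs $L^{d-5/2}$,
with a coefficient that we determine through matching upper and lower bounds.
For a weak twist $h$ this coefficient is proportional to $\int|h|^{3/2}$, so
that the limits of weak twist and large size do not commute. We prove that the
exponent is the same for the untruncated Sherrington-Kirkpatrick functional, at
every temperature in the spin-glass phase. The gauge twist thus points to a
lower critical dimension $5/2$ without any loop correction.
\end{titlepage}

\section{Introduction}

A standard test of a broken continuous symmetry is to impose two ordered
states, related by the symmetry, on the faces $z=0$ and $z=L$ of a cube, and to
measure the excess free energy. In an $O(N)$ ferromagnet the magnetization
turns uniformly from one face to the other and the excess grows as $L^{d-2}$.
The spin glass has a much larger symmetry, since the index $u$ which labels the
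levels of replica-symmetry breaking (RSB) may be reparametrized at will.
Br\'ezin and De Dominicis \cite{BD} twisted this gauge in Parisi's scheme and
met a negative excess. They then turned \cite{DB} to the dynamical-like scheme
of De Dominicis, Gabay and Orland \cite{DGO} (DGO), and obtained a positive
one, proportional to $L^{d-2}$ at the mean-field level. In their approach a
lower critical dimension close to $5/2$ has to come from the loops, through an
anomalous dimension.

The calculation of \cite{DB} is made to lowest order in the twist, for a
profile linear in $z$, and with the response tied to its equilibrium value. It
does not tell what becomes of a fixed twist when $L$ grows. In this article we
lift these three restrictions, with the following outcome:
\begin{itemize}
\item The cost is strictly positive, for every twist and every $L$. It reduces
to the result of \cite{DB} when the twist goes to zero at fixed $L$.
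\item For a fixed twist and $L\to\infty$ it is proportional to $L^{d-5/2}$. The
coefficient is the product of a universal number and of a functional of the
twist, given by an optimal partition of the interval of overlaps.
\item For a weak twist this functional is of order $|h|^{3/2}$. There is thus
no analog of the spin stiffness at large distances.
\item The exponent $5/2$ holds at all temperatures below $T_c$, beyond the
truncated model.
\end{itemize}

Let us situate these results. The gauge invariance goes back to Sompolinsky
\cite{Sompo}, for whom $u$ labels a hierarchy of relaxation times. The
stability of his solution was questioned by Crisanti and Leuzzi \cite{CL}. We
work only in the limit of infinitely many steps of RSB, where it leads to
Parisi's equation. In aging systems, Chamon, Kennett, Castillo and Cugliandolo
\cite{CKCC} proposed that slowly varying reparametrizations of time play the
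role of spin waves.

The exponent $5/2$ itself was discovered by Franz, Parisi and Virasoro
\cite{FPV} in a different problem: two real replicas are forced to have
different mutual overlaps on the two faces, and the cost is estimated with a
trial function in Parisi's scheme. Astuti, Franz and Parisi \cite{AFP} extended
this estimate to other Hamiltonians, and the exponent has been tested in
simulations \cite{MP,Prism}. Here there is a single system, and both faces
carry the equilibrium order parameter. To our knowledge the gauge twist had not
been computed beyond lowest order, and its mean-field exponent was taken to be
$2$. One idea comes from geometry. Michor and Mumford \cite{MM} showed that
compression waves make the right-invariant $L^2$ distance on diffeomorphism
groups vanish. We shall find that the kinetic term of \cite{DB} is exactly the
action of this metric, and our fronts are a regularized form of their waves.

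In Section 2 we reduce the DGO functional to a positive action and state the
results precisely. As in \cite{DB}, the replica ansatz and the mean-field
approximation are the starting point. Everything after that section is proved.
Sections 3 and 4 give the lower bound and Section 5 the upper bound. Section 6
treats weak twists, and Section 7 the untruncated model.

\section{Twist free energy \`a la DGO}

The truncated model is\footnote{The sign of the cubic term is the one which
produces the saddle-point used in \cite{DB}.}
\be
nF=\int d^dx\,\Big\{\frac14\sum_{ab}(\nabla Q_{ab})^2
-\sum_{ab}\Big(\frac\tau2Q_{ab}^2+\frac g{12}Q_{ab}^4\Big)
-\frac w6\tr Q^3\Big\},
\ee
with $g,w>0$ and $0<\tau<w^2/4g$. The order parameter depends on $z$ only. In
the DGO scheme $Q$ has $n/p_0$ diagonal blocks $q$, and all its other blocks
are equal to $r$. Both $q$ and $r$ are Parisi matrices, with box sizes
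$p_0\gg\dots\gg p_R\gg p_{R+1}=1$. Their entries merge in such a way that
$p_u(q_u-r_u)=\Delta_u-\Delta_{u+1}$ stays finite, with $\Delta_{R+1}=0$.
Finally $R\to\infty$, and a dot denotes $\partial_u$.

The overlap $q$ increases from $0$ to the Edwards-Anderson value
$\bar q=r_{R+1}$, the smaller root of $w\bar q=\tau+g\bar q^2$. As in
\cite{DB}, the twist leaves these two end points untouched. Setting
$\chi=\bar q-\Delta$, the summation rule of \cite{DB} gives
\be\label{rules}
\frac1n\sum_{ab}Q_{ab}^k=k\int du\,q^{k-1}\dot\chi-\bar q^{\,k},\qquad
\frac1{4n}\sum_{ab}(\partial_zQ_{ab})^2
=\frac12\int du\,\partial_zq\,\partial_z\dot\chi .
\ee

We also need the cubic term. For $n\to0$,
\[
\frac1n\tr Q^3=\frac1{p_0}\tr\big[(q-r)^3+3(q-r)^2r\big].
\]
The two blocks have common eigenspaces, labelled by $k=0,\dots,R+1$, of
dimension $p_0(1/p_k-1/p_{k-1})$, where $1/p_{-1}=r_{-1}=0$. On the $k$-th one
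$r$ equals $\sum_{u\ge k}p_u(r_u-r_{u-1})$, and $q-r$ tends to
$\Delta_k-\bar q$. For widely separated box sizes the first trace is dominated
by $k=R+1$, while in the second the level $k$ has the weight $r_k-r_{k-1}$.
Hence
\be\label{cubic}
\frac1n\tr Q^3=-\bar q^{\,3}+3\int du\,\chi^2\dot q .
\ee
After one integration by parts, (\ref{rules}) and (\ref{cubic}) give the
potential part of the free-energy density as a constant plus
\be\label{pot}
-\frac w2\int du\,\dot q\,a^2,\qquad
a=\chi-\chi^*(q),\qquad \chi^*(q)=\frac{\tau+gq^2}{w}.
\ee
The bulk saddle-point is $a=0$, with $q(u)$ an arbitrary increasing function.
On it the ratio $X=d\chi/dq$ equals $X^*(q)=Pq$, where $P=2g/w$ is the density
of overlaps.

We use the global gauge freedom to let $u$ run over $[0,\bar q]$, and impose
\be\label{bc}
q(u,0)=u,\qquad q(u,L)=\varphi(u)=u+h(u),\qquad a(u,0)=a(u,L)=0 .
\ee
The twist $h$ is smooth, vanishes near $0$ and $\bar q$, and satisfies
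$1+\dot h>0$. It need not be small, nor of one sign. By a {\it profile} we mean
a smooth $q(u,z)$ obeying (\ref{bc}), with $\dot q>0$, $q(0,z)=0$ and
$q(\bar q,z)=\bar q$. The definition of $\chi$ requires $a(\bar q,z)=0$.

Insert $\chi=\chi^*(q)+a$ in the kinetic term. Integrating by parts in $u$,
\be\label{kin}
\frac12\int du\,\partial_zq\;\partial_u\big[X^*(q)\,\partial_zq\big]
=\frac14\int du\,P\dot q\,(\partial_zq)^2 .
\ee
The term containing $a$ is integrated by parts in $u$ and in $z$. The excess
free energy per unit area is then, without any expansion,
\be\label{calF}
{\cal F}[q,a]=\int_0^Ldz\int du\,\Big[\frac P4\dot q\,(\partial_zq)^2
+\frac12a\,\partial_z^2\dot q-\frac w2\dot q\,a^2\Big].
\ee
The response $a$ enters quadratically and is eliminated exactly:
\be\label{S}
{\cal S}[q]=\sup_a{\cal F}[q,a]=\int_0^Ldz\int du\,
\Big[\frac P4\dot q\,(\partial_zq)^2
+\frac1{8w}\frac{(\partial_z^2\dot q)^2}{\dot q}\Big].
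\ee
This action for the gauge mode is non-negative, so the dominant profiles are
those which make it smallest. We define the twist free energy by
\be\label{def}
F(L,h)=L^{d-1}\inf_q{\cal S}[q].
\ee
For the linear profile $q=u+zh/L$ the second term of (\ref{S}) vanishes. Since
$\int h^2\dot h\,du=0$, the first gives
\be\label{F0}
F_0(L,h)=\frac g{2w}\,L^{d-2}\int du\,h^2 .
\ee
This is the result of \cite{DB}, where $u$ and $h$ are $2g/w$ times ours.

Two quantities enter the answer. The first is the number
\be\label{kappa}
\kappa=\inf\Big\{\int_{-\infty}^{\infty}d\xi\,
\big[(1-\sqrt Y)^2+Y''^2\big]:\ Y\in H^2_{\rm loc},\ Y\ge0,\ Y(0)=0\Big\}.
\ee
This is a convex problem without parameters, and we shall see that
$1.68<\kappa<1.89$. The second is $D(h)=D_++D_-$, with
\be\label{D}
D_+=\inf\sum_j\big(\varphi(\alpha_j)-\alpha_{j-1}\big)_+^{5/2},\qquad
D_-=\inf\sum_j\big(\alpha_j-\varphi(\alpha_{j-1})\big)_+^{5/2}.
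\ee
Here $x_+=\max(x,0)$, and each infimum is over all finite partitions
$0=\alpha_0\le\dots\le\alpha_k=\bar q$. Looking at the cell which contains a
given $u$, one sees that $D(h)\ge\max|h|^{5/2}$. We shall prove, for every
twist $h\not\equiv0$:
\begin{itemize}
\item[(A)] For every $L$ one has $0<F(L,h)\le F_0(L,h)$, and
$F(L,\lambda h)/F_0(L,\lambda h)\to1$ as $\lambda\to0$.
\item[(B)] As $L\to\infty$,
\be\label{main}
F(L,h)=\frac{\kappa\,g^{3/4}}{4w}\,D(h)\,L^{d-5/2}\,\big(1+o(1)\big).
\ee
\item[(C)] As $\lambda\to0^+$,
\be\label{weak}
\lambda^{-3/2}D(\lambda h)\longrightarrow
\frac32\Big(\frac53\Big)^{5/2}\int du\,|h|^{3/2}.
\ee
\item[(D)] If (\ref{pot}) is replaced by the potential of the
Sherrington-Kirkpatrick model in zero field, at any $0<T<T_c$, then
$F(L,h)/L^{d-5/2}$ stays between two positive constants for all large $L$.
\end{itemize}

It helps to regard $t=z/L\in[0,1]$ as a time, and $q(u,t)$ as the position of a
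particle labelled by $u$. Define the velocity and acceleration fields, as
functions of the position $s=q(u,t)$, by $v(s,t)=\partial_tq$ and
$\gamma(s,t)=\partial_t^2q$. Then $\gamma=\partial_tv+v\,\partial_sv$ and
$\partial_t^2\dot q=\dot q\,\partial_s\gamma$, so that
\be\label{J}
{\cal S}=\frac{g^{3/4}}{4wL^{3/2}}\,J_\eps,\qquad
J_\eps=\int_0^1dt\int ds\,\Big[\frac{v^2}\eps+4\eps^3(\partial_s\gamma)^2\Big],
\qquad \eps=(16gL^2)^{-1/4}.
\ee
Statement (B) says that $\inf J_\eps\to\kappa D(h)$ as $\eps\to0$.

The mechanism is the following. A front of width $\ell$ sweeps the interval of
overlaps. It picks up each particle at $u$, carries it along in a strongly
compressed state, and drops it at $\varphi(u)$. The two terms of $J_\eps$ are
then of order $\ell/\eps$ and $(\eps/\ell)^3$, and they balance for
$\ell\sim\eps$.

\section{The cost of moving a single overlap}

Both $v$ and $\gamma$ vanish at $s=0$ and $s=\bar q$. We extend them by zero to
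Lipschitz functions on the whole line. Fix a trajectory $\Gamma(t)=q(u,t)$ and
look at the fields in its moving frame:
\be
U(\xi,t)=v(\Gamma+\eps\xi,t),\qquad W=U-\Gamma',\qquad
G(\xi,t)=2\eps^2(\partial_s\gamma)(\Gamma+\eps\xi,t).
\ee
Then $J_\eps=\iint(U^2+G^2)\,d\xi\,dt$ and $W(0,t)=0$. The chain rule gives
\[
\partial_tW+\eps^{-1}W\partial_\xi W=\gamma(\Gamma+\eps\xi,t)-\gamma(\Gamma,t),
\]
that is
\be\label{id}
2\eps\,\partial_tW+\partial_\xi(W^2)=\int_0^\xi G\,d\xi' .
\ee
All our lower bounds at large $L$ come from this identity.

Let us first show that a particle cannot be displaced for free. Take
$B(\xi)=\frac12(1-|\xi|)_+^2$, multiply (\ref{id}) by $-B'$, and integrate.
Using $W(0,t)=0$ we get
\be\label{tested}
2\eps M'(t)+\int_{-1}^1W^2d\xi=H(t),\qquad
M=-\int B'U\,d\xi,\qquad H=\int BG\,d\xi .
\ee
We could replace $W$ by $U$ in $M$ because $B'$ is odd. On an interval
$[t_1,t_2]\subset[0,1]$ we use the weight $\eta=\min(t-t_1,t_2-t)^{3/4}$, which
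satisfies $\eta\le1$, $\int\eta'^2\le9/4$ and $\int\eta^{-1}\le8$. Put
\[
K=\int_{t_1}^{t_2}dt\int_{-1}^1U^2d\xi .
\]
We have $M^2\le\int_{-1}^1U^2$ and $\Gamma'^2\le\int_{-1}^1(U^2+W^2)$.
Integrating (\ref{tested}) against $\eta$ and applying the Schwarz inequality,
\be\label{apriori}
\frac18|\Gamma(t_2)-\Gamma(t_1)|^2\le\int\eta\,\Gamma'^2dt
\le K+3\eps\sqrt K+\int\eta H\,dt .
\ee
Now $K\le J_\eps$ and $|\int\eta H|\le\sqrt{J_\eps}$. Taking $[t_1,t_2]=[0,1]$,
we find that every profile satisfies
\be
\frac18\max h^2\le J_\eps+(1+3\eps)\sqrt{J_\eps}.
\ee
This proves the strict positivity in (A). The inequality $F\le F_0$ follows
from the linear profile.

We now let $\eps\to0$ along any sequence of profiles such that $J_\eps$ has a
finite limit $J_*$. We pass to subsequences freely. The integrands in
(\ref{J}) converge weakly to a positive measure $\nu$ on
$[0,\bar q]\times[0,1]$, of mass $J_*$. For a given label $u$, the integrals
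$\int\eta\,\Gamma_\eps'^2$ are bounded by (\ref{apriori}), and $1/\eta$ is
integrable. Hence the trajectories $\Gamma_\eps$ converge uniformly on $[0,1]$
to an absolutely continuous path $\Gamma$ going from $u$ to $\varphi(u)$. We
claim that for every Borel set $E\subset[0,1]$,
\be\label{local}
\nu\big(\{(\Gamma(t),t):t\in E\}\big)\ge\kappa\int_E|\Gamma'|^{5/2}dt .
\ee

To prove it, take a smooth $\theta(t)$ with $0\le\theta\le1$, compactly
supported in $(t_1,t_2)$. Write $T=\int\theta$ and
$\langle f\rangle=T^{-1}\int\theta f\,dt$, and define
\[
Y_\eps(\xi)=\langle W^2\rangle,\qquad c_\eps^2=\langle\Gamma_\eps'^2\rangle .
\]
Since $\theta$ is bounded by a multiple of the weight $\eta$ of $[0,1]$, the
$c_\eps$ are bounded. We may assume that $c_\eps\to c$, and then
$c\ge|\langle\Gamma'\rangle|$. Averaging (\ref{id}) in time and integrating in
$\xi$ gives
\be
Y_\eps(\xi)=\int_0^\xi(\xi-\xi')\langle G\rangle\,d\xi'
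+\frac{2\eps}T\int dt\,\theta'\int_0^\xi W\,d\xi' .
\ee
On the support of $\theta$, the function $W=U-\Gamma_\eps'$ is bounded in $L^2$
over any bounded range of $\xi$. The last term is therefore $O(\eps)$, locally
uniformly. Moreover $\langle G\rangle$ is bounded in $L^2(\mathbb R)$. Thus
$Y_\eps$ converges locally uniformly to some $Y\ge0$ with $Y(0)=0$, and
$\langle G\rangle$ converges weakly to $Y''$. By the triangle inequality and by
convexity,
\be
\langle U^2\rangle\ge\big(c_\eps-\sqrt{Y_\eps}\big)^2,\qquad
\langle G^2\rangle\ge\langle G\rangle^2 .
\ee

For fixed $\Lambda$, the tube $|\xi|\le\Lambda$, $t_1\le t\le t_2$ eventually
lies in any closed neighbourhood of the graph of $\Gamma$ over $[t_1,t_2]$. Let
$\eps\to0$, shrink the neighbourhood, and then let $\Lambda\to\infty$. The
$\nu$-mass of this piece of graph is at least
\be
T\int d\xi\,\big[(c-\sqrt Y)^2+Y''^2\big]\ge T\kappa\,c^{5/2}.
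\ee
For $c>0$ the last step is (\ref{kappa}) after the rescaling
$Y(\xi)=c^2Y_1(\xi/\sqrt c)$, and for $c=0$ it is trivial. When $\theta$
increases to $1$ the bound becomes
$\kappa|\Gamma(t_2)-\Gamma(t_1)|^{5/2}(t_2-t_1)^{-3/2}$. The left side of
(\ref{local}) is a measure in $E$, so Lebesgue's differentiation theorem gives
(\ref{local}).

\section{Counting the fronts}

We cannot add up (\ref{local}) over the labels, since many particles may ride
on the same front. Take the grid $u_i=i\bar q/N$, $0\le i\le N$, and the
corresponding limiting paths $\Gamma_0\le\dots\le\Gamma_N$. Where two of them
coincide their derivatives agree almost everywhere. So for almost every $t$
there is a well defined velocity $v_*(s,t)$ on the finite set
$Z_t=\{\Gamma_0(t),\dots,\Gamma_N(t)\}$. Apply (\ref{local}) to $\Gamma_i$ on
the set of times where $\Gamma_i<\Gamma_{i+1}$, and to $\Gamma_N$ on $[0,1]$.
These pieces of graphs are disjoint, and therefore
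\be\label{sum}
J_*\ge\kappa\int_0^1dt\sum_{s\in Z_t}\big[(v_*)_+^{5/2}+(-v_*)_+^{5/2}\big].
\ee

We now build coalescing paths, from the top down. Set $\pi_N=\Gamma_N$. The path
$\pi_i$ follows $\Gamma_i$ until it first meets $\pi_{i+1}$, and follows
$\pi_{i+1}$ afterwards. If they never meet, then $\pi_i=\Gamma_i$. By induction
$\Gamma_i\le\pi_i\le\pi_{i+1}$, and $\pi_i'=v_*(\pi_i,t)$ almost everywhere.

Cut the list of indices between $i$ and $i+1$ whenever the meeting does not
occur. This produces consecutive blocks $\{i_j,\dots,k_j\}$. The lowest path
$\pi_{i_j}$ of a block starts at $u_{i_j}$ and ends at $\varphi(u_{k_j})$.
Paths of different blocks never touch. Keeping only the lowest paths and using
Jensen's inequality,
\be
\int_0^1dt\sum_{s\in Z_t}(v_*)_+^{5/2}\ge
\sum_j\big(\varphi(u_{k_j})-u_{i_j}\big)_+^{5/2}.
\ee
Compare the right side with (\ref{D}) for the partition $\alpha_j=u_{k_j}$. We
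have $|u_{i_j}-\alpha_{j-1}|\le\bar q/N$, and there are at most $N+1$ blocks.
By Minkowski's inequality, the right side raised to the power $2/5$ is at least
\[
D_+^{2/5}-(N+1)^{2/5}\,\bar q/N .
\]
The reflection $s\to\bar q-s$ bounds the other half of (\ref{sum}) in the same
way, with $D_-$. Since $J_*$ does not depend on $N$, we may let $N\to\infty$
and obtain
\be\label{lower}
\liminf_{\eps\to0}\ \inf_qJ_\eps\ge\kappa D(h).
\ee

\section{Construction of the fronts}

Let $\bar J(\varphi)$ be the $\limsup$, as $\eps\to0$, of the infimum of
$J_\eps$ over the profiles which are at rest near $t=0$ and $t=1$. Such
profiles may be concatenated. We show that $\bar J(\varphi)\le\kappa D(h)$.

\medskip\noindent{\it The shape.}
Call $Y$ regular if it is even and smooth, positive for $\xi\ne0$, equal to
$\mu^2\xi^2$ near $0$ for some $\mu>0$, and equal to $1$ for $|\xi|\ge\xi_0$.
The infimum (\ref{kappa}) may be restricted to regular functions. Indeed, an
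admissible $Y$ has $Y'(0)=0$, so one may keep its cheaper half and reflect it.
If its cost is finite, then $Y''\to0$ in $L^2(k,k+1)$ and $Y-1\to0$ in
$L^1(k,k+1)$ as $k\to\infty$. Hence $Y-1\to0$ in $H^2(k,k+1)$, and it can be
cut off at a small cost. Next shift both halves slightly away from the origin,
filling the gap with zero, and mollify. Finally take a convex combination with
a fixed regular function, given a small weight. These last operations are
continuous in $H^2$ of a bounded interval, and so is the cost.

Fix a regular $Y$, of cost $\kappa_Y$. Let $\Xi(y)$ be the solution of
$\Xi'=-\sqrt{Y(\Xi)}$ with $\Xi(y)=-y$ for $y\le-\xi_0$, and put
$\rho=-\Xi'>0$. For large $y$ both $\Xi$ and $\rho$ are multiples of
$e^{-\mu y}$. In the variable $\xi=\Xi(y)$ one has $\rho=\sqrt Y$,
$\rho''=\rho\,Y''/2$ and $|d\xi|=\rho\,dy$, whence
\be\label{rho}
2\int dy\,\Big[\rho(1-\rho)^2+4\frac{\rho''^2}\rho\Big]=\kappa_Y .
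\ee

\medskip\noindent{\it One front.}
Let $\psi$ be a smooth diffeomorphism with $\psi(u)>u$ on an interval
$(s_-,s_+)$, strictly inside $(0,\bar q)$, and $\psi(u)=u$ elsewhere. For a
small $\delta>0$ set
\[
c=s_+-s_-+4\delta,\qquad x(t)=s_--2\delta+ct,\qquad \ell=\eps\sqrt c ,
\]
and consider
\be\label{front}
q=x+\ell\,\Xi(y_1)-\ell\,\Xi(y_2),\qquad
y_1=\frac{x-u}\ell,\qquad y_2=\frac{\psi(u)-x}\ell .
\ee
Note that $y_1+y_2\ge0$. Differentiating,
\be
\dot q=\rho(y_1)+\dot\psi\,\rho(y_2)>0,\qquad
\partial_tq=c\,\big[1-\rho(y_1)-\rho(y_2)\big].
\ee
We compute the contribution of each time to $J_\eps$. The first term is
\be
\frac1\eps\int du\,\dot q\,(\partial_tq)^2
=c^{5/2}\sum_{i=1,2}\int dy_i\,\rho(y_i)\big[1-\rho(y_1)-\rho(y_2)\big]^2 .
\ee
Because $y_1+y_2\ge0$, the $i$-th integrand is bounded by $Ce^{-\mu|y_i|}$,
where $C$ depends only on $Y$. If $s_-<x<s_+$, the other variable tends to
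$+\infty$ when $\ell\to0$ at fixed $y_i$. The limit is then
$2c^{5/2}\int\rho(1-\rho)^2$. For the second term we use
$(A_1+A_2)^2/(B_1+B_2)\le A_1^2/B_1+A_2^2/B_2$, valid for $B_i>0$, and get
\be
4\eps^3\int du\,\frac{(\partial_t^2\dot q)^2}{\dot q}
\le 8c^{5/2}\int dy\,\frac{\rho''^2}\rho .
\ee
By (\ref{rho}), the cost per unit time is asymptotically at most
$\kappa_Yc^{5/2}$ while $s_-<x<s_+$. It is bounded during the remaining time
$4\delta/c$.

Two adjustments make the boundary conditions exact. First take a smooth
$\omega$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. In
(\ref{front}) multiply $\Xi(y_1)$ by $\omega((x-\psi(u))/\delta)$ and
$\Xi(y_2)$ by $\omega((u-x)/\delta)$. Where these factors differ from one, the
terms which they multiply are exponentially small in $1/\ell$, with all their
derivatives, and $\dot q$ is close to $\dot\psi$ or to $1$. The bounds on the
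cost are thus unchanged in the limit. But now $q=u$ for $u\ge x+\delta$, and
$q=\psi(u)$ for $\psi(u)\le x-\delta$. In particular $v$ is supported in
$|s-x|\le\delta$.

Secondly the front must be switched on and off. For $x\le s_--\delta$ one has,
up to exponentially small terms,
\[
q-u=\ell\,\Theta(y_1),\qquad \Theta(y)=y+\Xi(y)-\Xi(-y).
\]
The function $\Theta$ decays exponentially, and $1-\Theta'=\rho(y)+\rho(-y)$ is
bounded below by a positive constant. Multiply $q-u$ by a smooth function of
$x$, with values in $[0,1]$, which rises from $0$ to $1$ strictly between
$s_--2\delta$ and $s_--\delta$. Then $\dot q$ remains bounded below. The
derivatives of this factor are negligible with respect to the corresponding
powers of $1/\ell$, so the cost per unit time remains bounded as $\ell\to0$,
uniformly in $\delta$. Do the same with $q-\psi$ between $s_++\delta$ and
$s_++2\delta$. The resulting profile leads from the identity to $\psi$, and
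\be\label{one}
\limsup_{\eps\to0}J_\eps\le\kappa_Y(s_+-s_-)^{5/2}+O(\delta).
\ee
Apart from $Y$, the constant in $O(\delta)$ depends only on $\bar q$.

\medskip\noindent{\it Several fronts.}
Suppose that $h>0$ on $(\alpha_0,\alpha_k)$ and $h=0$ elsewhere, and take
intermediate points $\alpha_0<\alpha_1<\dots<\alpha_k$. Let $\zeta$ be smooth,
equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and strictly
increasing in between. Define $\Phi_0=\varphi$, $\Phi_k={\rm id}$ and
\[
\Phi_j(u)=u+\zeta\Big(\frac{u-\alpha_j}\delta\Big)h(u),\qquad 0<j<k .
\]
These are diffeomorphisms, since $1+\zeta\dot h>0$ and $h\ge0$. Each
$\psi_j=\Phi_{j-1}\circ\Phi_j^{-1}$ is of the type just considered, with
$s_+=\varphi(\alpha_j)$ and $s_-=\alpha_{j-1}-\delta$ (or $s_-=\alpha_0$ if
$j=1$). Moreover $\varphi=\psi_1\circ\dots\circ\psi_k$.

Let $q^{(j)}$ be the front which realizes $\psi_j$, and put
$q=q^{(1)}\circ\dots\circ q^{(k)}$ at each time. The positions
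\[
x_j(t)=(1-t)\,\alpha_{j-1}+t\,\varphi(\alpha_j)+O(\delta)
\]
are ordered, and for small $\delta$ they stay more than $2\delta$ apart. Each
$q^{(j)}$ is the identity to the right of $x_j+\delta$, hence on the supports
of the velocity fields of all the higher fronts. The velocity field of $q$ is
therefore the sum of the individual ones, with disjoint supports, and the costs
add. Using (\ref{one}), and letting $\delta\to0$ and $\kappa_Y\to\kappa$,
\be\label{several}
\bar J(\varphi)\le\kappa\sum_j\big(\varphi(\alpha_j)-\alpha_{j-1}\big)^{5/2}.
\ee
A negative twist is treated by reflection. If $\{h\ne0\}$ consists of finitely
many intervals with disjoint closures, they are swept simultaneously and the
bounds (\ref{several}) add.

\medskip\noindent{\it Arbitrary twists.}
Running a profile in a time $T$ instead of $1$ turns $J_\eps$ into
$T^{-3/2}J_{\eps/\sqrt T}$. Concatenating two profiles, of durations $T$ and
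$1-T$, and optimizing over $T$, we find
\be\label{sub}
\bar J(\varphi_2\circ\varphi_1)^{2/5}\le
\bar J(\varphi_1)^{2/5}+\bar J(\varphi_2)^{2/5}.
\ee
Time reversal gives $\bar J(\varphi^{-1})=\bar J(\varphi)$.

By Sard's theorem there are arbitrarily small $\sigma>0$ such that $\pm\sigma$
are regular values of $h$. Choose a smooth $\phi$ which vanishes exactly on
$[-\sigma,\sigma]$, with $0\le\phi'\le1$ and $|\phi(x)-x|\le2\sigma$. Then
$\varphi_\sigma=u+\phi(h)$ is a diffeomorphism of the type just treated.

Any partition of $[0,\bar q]$ induces a partition of each component of
$\{h>\sigma\}$. If $[b,b']$ is one of the pieces cut out of the cell
$[\alpha_{j-1},\alpha_j]$, then $[b,\varphi_\sigma(b')]$ lies in the closure of
its component and also in $[\alpha_{j-1},\varphi(\alpha_j)]$. For a given cell
these intervals are thus disjoint, and the sum of their lengths to the power
$5/2$ is at most $(\varphi(\alpha_j)-\alpha_{j-1})_+^{5/2}$. The same argument
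applies to $\{h<-\sigma\}$. Hence $\bar J(\varphi_\sigma)\le\kappa D(h)$.

The remainder $\psi=\varphi\circ\varphi_\sigma^{-1}$ moves points by at most
$2\sigma$, inside a fixed compact interval $I\subset(0,\bar q)$. Take a fixed
smooth bump $0\le f\le1$, equal to $1$ on $I$ and positive exactly on a
slightly larger open interval. Put $\psi_+=u+3\sigma f$. Both $\psi_+$ and
$\psi_+\circ\psi$ exceed the identity exactly on that interval, by at most
$5\sigma$. With a partition of spacing $\sigma$, (\ref{several}) bounds their
costs by $O(\sigma^{3/2})$. Since
$\varphi=\psi_+^{-1}\circ(\psi_+\circ\psi)\circ\varphi_\sigma$, the inequality
(\ref{sub}) gives
\[
\bar J(\varphi)^{2/5}\le\big(\kappa D(h)\big)^{2/5}+O(\sigma^{3/5}).
\]
Letting $\sigma\to0$ we obtain $\bar J(\varphi)\le\kappa D(h)$. Together with
(\ref{lower}) and (\ref{J}), this proves (B).

\section{Simple calculations for a weak twist}

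Let us first take the twist $\lambda h$, with $\lambda\to0$ at fixed $L$. It
suffices to consider profiles which cost no more than the linear one. For them
$\iint(\partial_s\gamma)^2=O(\lambda^2)$, and
\be\label{holder}
\int_0^1dt\sup_{|s-s'|\le b}|\gamma(s,t)-\gamma(s',t)|\le C\lambda\sqrt b .
\ee
Since $\gamma(0,t)=0$, the velocity of each particle varies by $O(\lambda)$.
Its mean is $\lambda h(u)$, so that $q-u=O(\lambda)$ uniformly. Two particles
whose labels differ by $O(\lambda)$ therefore stay at a distance $O(\lambda)$.
Their mean velocities differ by $O(\lambda^2)$ and, by (\ref{holder}), their
instantaneous velocities differ by $O(\lambda^{3/2})$. Applying this to the
particle $u$ and to the one which sits at $s=u$ at time $t$, we get
$v(u,t)=\partial_tq(u,t)+O(\lambda^{3/2})$. Consequently
\be
\iint v^2\,ds\,dt\ge\lambda^2\int h^2du-O(\lambda^{5/2}),
\ee
which completes the proof of (A).

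In the opposite order of limits we need $D(\lambda h)$. For $b,e\ge0$ one has
\be
(b+e)^{5/2}\ge C_0\,b\,e^{3/2},\qquad C_0=\frac32\Big(\frac53\Big)^{5/2},
\ee
with equality for $b=2e/3$. The $j$-th term of $D_+$ is
$(b_j+\lambda h(\alpha_j))_+^{5/2}$, where $b_j=\alpha_j-\alpha_{j-1}$. For the
upper bound choose $b_j=\frac23\lambda\max(h(\alpha_j),\sigma)$, starting from
$\bar q$; the last cell contributes $O(\lambda^{5/2})$. The sum is then bounded
by a Riemann sum, and letting $\lambda\to0$, then $\sigma\to0$, gives
$\limsup\lambda^{-3/2}D_+\le C_0\int h_+^{3/2}$. In particular the mesh of a
nearly optimal partition goes to zero. For such a partition the lower bound
$C_0\sum_jb_j(\lambda h_+(\alpha_j))^{3/2}$ is a Riemann sum for the same
integral. The case of $D_-$ is symmetric, and (C) follows. The two laws
(\ref{F0}) and (\ref{main}) are comparable when $L|h|\sqrt g$ is of order one.

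It remains to bound $\kappa$. The trial function $\sqrt Y=1-e^{-k|\xi|}$ costs
$1/k+4k^3/3$, and $k=1/\sqrt2$ gives $\kappa\le4\sqrt2/3<1.89$. For a lower
bound take, on $0<\xi<2$,
\[
b(\xi)=4\Big(y\ln y+\frac{1-y^2}2\Big),\qquad y=\xi/2 .
\]
It satisfies $1+b''=2/\xi$, $b(2)=b'(2)=0$ and $\int_0^2b^2=86/135$. We have
$Y''^2\ge bY''-b^2/4$, and $\int_0^2bY''=\int_0^2b''Y$ because
$Y=O(\xi^{3/2})$ and $Y'(0)=0$. Moreover
\[
(1-\sqrt Y)^2+b''Y\ge\frac{b''}{1+b''}=1-\frac\xi2 .
\]
Each half-line thus costs at least $1-43/270$, and $\kappa\ge227/135>1.68$.

\section{Away from the critical temperature}

We keep the kinetic term, whose coefficient only fixes the unit of length, and
take the potential of the Sherrington-Kirkpatrick model at inverse temperature
$\beta>1$. In the DGO scheme this is Sompolinsky's functional, that is, minus
Parisi's functional ${\cal P}$ evaluated on $X=d\chi/dq$ \cite{DGO,SD}. We
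multiply all overlaps by $\beta^2$, so that $0\le s\le\beta^2$. We use the
stochastic control form of ${\cal P}$ \cite{AC2,JT}, which makes sense for any
measurable $X$ with values in $[0,1]$, monotonic or not:
\be\label{control}
{\cal P}[X]=\sup_{|\theta|\le1}\E\Big[\ln\cosh y_{\beta^2}
-\frac12\int_0^{\beta^2}X\theta_s^2\,ds\Big]
-\frac1{2\beta^2}\int_0^{\beta^2}sX\,ds .
\ee
Here $dy_s=X\theta_s\,ds+d{\cal B}_s$ with $y_0=0$, ${\cal B}$ is a Brownian
motion, and $\theta$ is an adapted control. We rely on two known facts about
the Parisi solution $X^*$.
\begin{itemize}
\item The measure $dX^*$ has support $[0,\bar q]$, with $0<\bar q<\beta^2$. It
consists of a density $P(s)$, smooth on $[0,\bar q]$, and of an atom at
$\bar q$. This is Theorem 1.1 of Lopatto \cite{Lop}.
\item Let $\Phi$ solve
$\partial_s\Phi+\frac12(\partial_y^2\Phi+X^*(\partial_y\Phi)^2)=0$ with
$\Phi(\beta^2,y)=\ln\cosh y$. Then $m=\partial_y\Phi$ is odd in $y$, and it is
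bounded with all its $y$-derivatives. The supremum in ${\cal P}[X^*]$ equals
$\Phi(0,0)$ and is attained for $\theta_s=m_s=m(s,y_s^*)$, where $y^*$ is the
corresponding process. One has $dm_s=\partial_ym\,d{\cal B}_s$, and
$\E m_s^2=s/\beta^2$ on the support of $dX^*$ \cite{AC1,AC2,JT}.
\end{itemize}

Regard $a$ as a function of the position $s$, vanishing for $s\ge\bar q$. Then
$X=X^*+a'$, and we allow all Lipschitz $a$ for which $0\le X\le1$. Put
$V[a]={\cal P}[X]-{\cal P}[X^*]$. The identity (\ref{kin}) holds with a
variable $P$, so that (\ref{calF}) becomes
\be\label{FSK}
{\cal F}=\frac1L\int_0^1dt\int ds\,
\Big[\frac14P(s)v^2+\frac12a\,\partial_s\gamma\Big]-L\int_0^1dt\,V[a].
\ee
Again $F=L^{d-1}\inf_q\sup_a{\cal F}$. All that we need about the potential is
\be\label{V}
C^{-1}\|a\|^2\le V[a]\le C\|a\|^2,\qquad \|a\|^2=\int a^2ds ,
\ee
where $C$ denotes, here and in its proof, constants depending only on $\beta$.

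The lower bound is a quantitative form of the convexity of ${\cal P}$, due to
Auffinger and Chen \cite{AC2}. Use the control $m_s$ in ${\cal P}[X]$. The end
point $y^*=y^*_{\beta^2}$ is shifted by
\[
Z=\int a'm_s\,ds=-\int a\,dm_s,\qquad |Z|\le\beta^2 .
\]
Since $m_s$ is a martingale ending at $\tanh y^*$, we have
$\E[Z\tanh y^*]=\int a'\,\E m_s^2\,ds=\beta^{-2}\int sa'\,ds$. Hence
\be
V\ge\E\big[\ln\cosh(y^*+Z)-\ln\cosh y^*-Z\tanh y^*\big]
\ge C^{-1}\,\E\Big[\frac{Z^2}{\cosh^2y^*}\Big].
\ee
Now $\E Z^2=\|a\|^2/\beta^2$, and $\E Z^4\le C\|a\|^4$ by Burkholder's
inequality. The lower bound in (\ref{V}) follows from
\[
\E Z^2\le\big(\E[Z^2/\cosh^2y^*]\big)^{1/2}
\big(\E Z^4\big)^{1/4}\big(\E\cosh^4y^*\big)^{1/4}.
\]

For the upper bound let
${\cal L}=\partial_s+\frac12\partial_y^2+X^*m\,\partial_y$, so that
${\cal L}m=0$. Let $\Psi_1$ solve
${\cal L}\Psi_1=\frac12a(\partial_ym)^2$ with $\Psi_1(\beta^2,y)=0$. By the
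Feynman-Kac formula its first three $y$-derivatives are bounded by $C\|a\|$.
The equation then gives $|\partial_s\partial_y\Psi_1|\le C(|a(s)|+\|a\|)$. The
function $\Psi=\Psi_1-\frac12am^2$ satisfies ${\cal L}\Psi=-\frac12a'm^2$, and
so $\Psi(0,0)=\frac1{2\beta^2}\int sa'\,ds$. It\^o's formula for $\Phi+\Psi$,
along the process $y_s$ of (\ref{control}), gives
\begin{align}
V&=\sup_\theta\E\int ds\,\Big[\big(a'm+X(\theta-m)\big)\partial_y\Psi
-\frac12X(\theta-m)^2\Big]\nonumber\\
&\le\sup_\theta\E\int ds\,
\Big[a'm\,\partial_y\Psi+\frac12(\partial_y\Psi)^2\Big].
\end{align}
The last term is at most $C\|a\|^2$. For the other one set
$g_1(s)=\E[m^2\partial_ym]$ and $g_2(s)=\E[m\,\partial_y\Psi_1]$, both
evaluated at $(s,y_s)$. They vanish at $s=0$. Since the drift of $y_s$ is
bounded by one, It\^o's formula gives $|g_1'|\le C$ and
$|g_2'|\le C(|a|+\|a\|)$. Therefore
\[
\E\int a'm\,\partial_y\Psi\,ds=\int(-aa'g_1+a'g_2)\,ds
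=\int\Big(\frac12a^2g_1'-ag_2'\Big)ds\le C\|a\|^2 ,
\]
and (\ref{V}) is proved.

We can now establish (D). Take $\eps=L^{-1/2}$. Since $P$ is bounded, the lower
bound in (\ref{V}) gives $L^{3/2}\sup_a{\cal F}\le CJ_\eps$. The profiles of
Section 5 then show that $F\le C'L^{d-5/2}$ for large $L$.

Conversely, pick $u$ with $h(u)\ne0$. Choose a closed interval $I$, of positive
length and strictly between $u$ and $\varphi(u)$, near which $P\ge P_0>0$.
There $X^*$ stays away from $0$ and $1$. For any profile, the trajectory
$\Gamma$ of $u$ crosses $I$ during some time interval $[t_1,t_2]$ without
leaving it. With the notation of Section 3, insert in (\ref{FSK})
\[
a(s,t)=\lambda\,\eps^2\,\eta(t)\,B\Big(\frac{s-\Gamma(t)}\eps\Big)
\]
for $t_1\le t\le t_2$, and $a=0$ at other times. For $0<\lambda\le1$ this is
admissible at large $L$, because $|\partial_sa|\le\eps$. Using the upper bound
in (\ref{V}), then (\ref{apriori}) and $3\eps\sqrt K\le K+\frac94\eps^2$,
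\be
4L^{3/2}\sup_a{\cal F}\ge P_0K+\lambda\int\eta H\,dt-C\lambda^2
\ge(P_0-2\lambda)K+\lambda\Big(\frac{|I|^2}8-\frac94\eps^2\Big)-C\lambda^2 .
\ee
For a small fixed $\lambda$ the right side exceeds a positive constant,
independent of the profile and of $L$ large. This proves (D).

\section{Conclusion}

The positive sign found in \cite{DB} holds for twists of any size, but the
$L^{d-2}$ law describes only the limit of vanishing twist at fixed size. At
fixed twist the system escapes from the linear profile by forming fronts, of
width $L^{-1/2}$ in overlap. The kinetic term alone would let them shrink at no
cost, and it is the response $\Delta$, driven away from equilibrium, which
stops them. The result is the $L^{d-5/2}$ law (\ref{main}).

A front which sweeps an interval $\delta q$ costs a multiple of
$g^{3/4}|\delta q|^{5/2}L^{d-5/2}$. These are the three powers found for the
overlap interface in \cite{FPV,AFP}. The two tests of the spin-glass order,
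which seemed to disagree at the mean-field level, thus indicate the same lower
critical dimension. We have not shown that the two problems are equivalent.

Our statements concern the DGO mean-field functional, and not the
Edwards-Anderson model itself. We have computed the infimum (\ref{def}) without
proving that it is attained, and beyond the truncated model we have obtained
the exponent but not the coefficient. The loop corrections remain open. At
large $L$ they should be computed around the fronts, since the linear profile
is no longer the dominant one.

\begin{thebibliography}{99}
\bibitem{BD} E. Br\'ezin and C. De Dominicis, {\it Twist free energy in a spin
glass}, arXiv:cond-mat/0201066.
\bibitem{DB} C. De Dominicis and E. Br\'ezin, {\it On a dynamical-like
replica-symmetry-breaking scheme for the spin glass}, arXiv:cond-mat/0402629.
\bibitem{DGO} C. De Dominicis, M. Gabay and H. Orland, J. Physique Lett.
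{\bf 42} (1981) L523.
\bibitem{Sompo} H. Sompolinsky, Phys. Rev. Lett. {\bf 47} (1981) 935.
\bibitem{CL} A. Crisanti and L. Leuzzi, {\it On equilibrium dynamics of
spin-glass systems}, arXiv:cond-mat/0606425.
\bibitem{CKCC} C. Chamon, M. P. Kennett, H. E. Castillo and L. F. Cugliandolo,
{\it Separation of time-scales and reparametrization invariance for aging
systems}, arXiv:cond-mat/0109150.
\bibitem{FPV} S. Franz, G. Parisi and M. A. Virasoro, {\it Interfaces and lower
critical dimension in a spin glass model}, arXiv:cond-mat/9405007.
\bibitem{AFP} V. Astuti, S. Franz and G. Parisi, {\it New analysis of the free
energy cost of interfaces in spin glasses}, arXiv:1810.13013.
\bibitem{MP} A. Maiorano and G. Parisi, {\it Support for the value 5/2 for the
spin glass lower critical dimension at zero magnetic field}, arXiv:1711.05590.
\bibitem{Prism} M. Bernaschi, L. A. Fern\'andez, I. Gonz\'alez-Adalid
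Pemart\'{\i}n, V. Mart\'{\i}n-Mayor, G. Parisi and F. Ricci-Tersenghi,
{\it Low-energy excitations in a long prism geometry}, arXiv:2601.07926.
\bibitem{MM} P. W. Michor and D. Mumford, {\it Vanishing geodesic distance on
spaces of submanifolds and diffeomorphisms}, arXiv:math/0409303.
\bibitem{SD} H.-J. Sommers and W. Dupont, J. Phys. C {\bf 17} (1984) 5785.
\bibitem{AC2} A. Auffinger and W.-K. Chen, {\it The Parisi formula has a unique
minimizer}, Commun. Math. Phys. {\bf 335} (2015) 1429.
\bibitem{JT} A. Jagannath and I. Tobasco, {\it A dynamic programming approach
to the Parisi functional}, Proc. Amer. Math. Soc. {\bf 144} (2016) 3135.
\bibitem{Lop} P. Lopatto, {\it Full replica symmetry breaking in the
Sherrington-Kirkpatrick model}, arXiv:2607.11756.
\bibitem{AC1} A. Auffinger and W.-K. Chen, {\it On properties of Parisi
measures}, Probab. Theory Relat. Fields {\bf 161} (2015) 817.
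\end{thebibliography}

\end{document}
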